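\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbf{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Sharper Integrality Gaps for the Firefighter Problem on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fire starts at the root of a tree and advances one layer per time step. One vertex may be protected in each step, and the aim is to save as many vertices as possible. Chalermsook and Vaz showed that the canonical LP for this problem has integrality gap $1-1/e$. They conjectured that Hartke's additional constraints give a strictly better gap, and showed that this gap is at most $5/6$.

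We first sharpen their main theorem to its optimal form: on trees with at most $n$ vertices, the gap of the canonical LP is $1-1/e+(1+o(1))/(2e\log^* n)$. In particular, instances of tower size cannot be avoided. Next, we prove their conjecture, by rounding every solution of Hartke's LP with ratio $1-e^{-2\pi/(3\sqrt3)}>0.7015$. Finally, we improve the upper bound on the gap of Hartke's LP from $5/6$ to $0.7537$.
\end{abstract}

\section{Introduction}

The firefighter model of Hartnell~\cite{Hartnell} describes the containment of a process that spreads through a graph. A source vertex $s$ burns at time $0$. In every later step we protect one vertex, and then each unprotected neighbor of a burning vertex catches fire. In {\sc Max-FF} we maximize the number of vertices that never burn. In {\sc Min-FF} we minimize the number of protections per step needed to save a given set of vertices.

This paper is about {\sc Max-FF} on trees. Cai, Verbin and Yang~\cite{CVY} obtained a $(1-1/e)$ approximation by rounding the canonical LP independently in each layer. Chalermsook and Vaz~\cite{CV} proved that this LP admits no better constant: for each $\eps>0$ they built a tree with gap at most $1-1/e+\eps$. Its size is a tower of height $\Theta(1/\eps)$.

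They also studied the stronger LP proposed by Hartke~\cite{Hartke}, and stated their belief that its gap is strictly above $1-1/e$. They proved such a guarantee for half-integral solutions and for a class of ``separable'' solutions, and gave instances with gap tending to $5/6$. To our knowledge, the resulting interval $[1-1/e,\,5/6]\approx[0.632,\,0.833]$ has not been narrowed since.

\subsection{Our Contributions}

Our first result determines how the gap of the canonical LP depends on the size of the tree.

\begin{theorem}\label{thm:main}
The integrality gap of the canonical LP on trees with at most $n$ vertices is
\[
1-\frac1e+\frac{1+o(1)}{2e\log^* n}.
\]
\end{theorem}

So the size of the smallest tree with gap at most $1-1/e+\eps$ is a tower of twos of height $(1+o(1))/(2e\eps)$. The upper bound in Theorem~\ref{thm:main} comes from a variant of the construction in~\cite{CV}. The new part is the matching rounding result.

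Our second result confirms the conjecture on Hartke's LP. It needs no assumption on the tree or on the fractional solution.

\begin{theorem}\label{thm:round}
Let $\alpha=1-e^{-2\pi/(3\sqrt3)}>0.7015$. There is a randomized algorithm that, given any feasible solution $(x,y)$ of Hartke's LP, saves every vertex $v$ with probability at least $\alpha y_v$. It uses a linear number of arithmetic operations.
\end{theorem}

The algorithm picks one endangered vertex per layer, and favors vertices whose ancestors were passed over. Gao et al.~\cite{Gao} use weighted sampling of this kind for online correlated selection, with a weight that is a fixed function of the accumulated LP mass. On a tree, a vertex also competes with its own relatives, whose fates are positively correlated with its own. We take as weight the inverse of the \emph{realized} product of the probabilities of not being picked, a rescaling also used in online edge coloring~\cite{BSVW}. The analysis rests on a potential built from a convex function $\varphi(r)$ for which $\varphi(1/m)$ is concave in $m$.

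Our third result narrows the interval from the other side.

\begin{theorem}\label{thm:gap}
The integrality gap of Hartke's LP is at most $1-1/W<0.7537$, where
\[
W=1+\sqrt e\,\Bigl(1+\int_0^1e^{-z^2/2}\,dz\Bigr)=4.0594\ldots
\]
\end{theorem}

Hence the gap of Hartke's LP lies in $[0.7015,\,0.7537]$. We do not determine its exact value.

\medskip
{\bf Organization:} Section~\ref{sec:prelim} sets up the two relaxations. Section~\ref{sec:lp1} proves Theorem~\ref{thm:main}, and Section~\ref{sec:hartke} proves Theorems~\ref{thm:round} and~\ref{thm:gap}.

\medskip
{\bf Related results:} Adjiashvili, Baggio and Zenklusen~\cite{ABZ} gave a PTAS for {\sc Max-FF} on trees. It combines an LP with enumeration, and does not bound the gap of either relaxation studied here. For {\sc Min-FF} on trees, Chalermsook and Chuzhoy~\cite{CC} showed that the canonical LP has gap $\Theta(\log^* n)$, and constant-factor algorithms appear in~\cite{ABZ,BNZ}. Barnett et al.~\cite{Barnett} confirmed a conjecture of Hartke on the occurrence of integrality gaps. Our rounding for Theorem~\ref{thm:main} borrows the division of the tree into about $\log^* n$ blocks of layers from~\cite{CC}. It borrows the use of geometrically spaced budget constraints and sparse extreme points from~\cite{ABZ}.

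\section{Preliminaries}\label{sec:prelim}

Let $T$ be a tree with root $s$ and at least two vertices. The layer $L_j$ consists of the vertices at distance $j$ from $s$, and is empty if $j$ exceeds the height. For an interval $I$ of integers, put $L_I=\bigcup_{j\in I}L_j$. We write $\pa(v)$ for the parent of $v$, $P_v$ for the path from $s$ to $v$, and $T_v$ for the subtree rooted at $v$. A \emph{strategy} picks at most one vertex at each time $1,2,\ldots$. It \emph{saves} $v$ if, for some $j\ge1$, the vertex of $P_v$ in $L_j$ is picked by time $j$. Otherwise $v$ \emph{burns}.

Put $f_1=1$ and $f_{g+1}=2^{f_g}$. Then $\log^* n$ is the least $k$ with $f_{k+1}\ge n$.

\medskip
{\bf LP Relaxation:} Write $x(S)=\sum_{v\in S}x_v$, with $x_s=0$. The canonical relaxation is
\begin{equation}\tag{LP-1}
\max\sum_v y_v\quad\text{subject to}\quad x(L_j)\le1\ \ \forall j,\qquad y_v\le x(P_v)\ \ \forall v,\qquad x_v,y_v\in[0,1]\ \ \forall v.
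\end{equation}
Hartke's relaxation (LP$'$) also requires
\begin{equation}\label{eq:hartke}
x(P_v)+x(T_v\cap L_j)\le1\qquad\text{for every vertex $v$ and every layer $L_j$ below $v$.}
\end{equation}
The gap of an instance is the integral optimum divided by the LP optimum. The integrality gap on a class of instances is the infimum of their gaps.

Constraint~\eqref{eq:hartke} at $\pa(v)$ implies $x(P_v)\le1$. In (LP-1) we can ensure the same without loss, by replacing each $x_v$ with $\min\{1,x(P_v)\}-\min\{1,x(P_{\pa(v)})\}$. So we always assume $y_v=x(P_v)\le1$ and refer to a solution by $x$ alone. Its value is $\val(x)=\sum_v x(P_v)$. The part of the value due to an interval $I$ of layers is $\val_I(x)=\sum_v x(P_v\cap L_I)$.

\medskip
{\bf Firefighters with terminals:} Gap instances are easier to describe with weighted terminals. As in~\cite{CV}, pendant leaves remove the weights.

\begin{lemma}\label{lem:terminals}
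Let $x$ be feasible for (LP-1) or for (LP$'$) on an $n$-vertex tree. Consider a set of terminals $t$ with $x(P_t)=1$ and with weights $w_t\ge0$ that sum to $1$. Suppose that no strategy saves terminal weight more than $\gamma$. Then for each $\delta\in(0,1)$, some tree with $O(n/\delta)$ vertices has gap at most $\gamma+\delta$ for the same LP.
\end{lemma}

\begin{proof}
Let $M=\lceil3n/\delta\rceil$, and give each terminal $t$ another $\lceil Mw_t\rceil$ children, with $x$-value $0$. The solution stays feasible and has value at least $M$. A strategy saves at most $n$ old vertices and at most $\gamma M+n$ new leaves whose parent is saved. It saves at most $n$ further leaves by picking them, because the height is at most $n$.
\end{proof}

\section{Integrality Gap of (LP-1)}\label{sec:lp1}

\subsection{The Upper Bound}\label{sec:upper}

The following gadget is a version of the spiders of~\cite{CV}. We use it again in Section~\ref{sec:hartkegap}. Fix an integer $k\ge2$.

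\medskip
{\bf Gadget:} We grow a tree and a solution $x$ together. Suppose the current height is $D$, and let $N=k^2(D+1)$. To \emph{open a band} is to reserve the layers $D+1,\ldots,D+N$. A \emph{leg of mass $m$} in this band is a path of new vertices that hangs from a vertex of the current tree and ends in layer $D+N$. Its last vertex is its \emph{foot}. The $N$ vertices of the leg inside the band get $x$-value $m/N$, and its other vertices get $0$. Thus all the mass in a band lies on that band's own legs, however the tree is extended later.

\begin{observation}\label{obs:band}
If all vertices from which the legs of a band hang burn, then at most $(1+k^{-2})N$ feet of that band are saved.
\end{observation}

Indeed, the legs are disjoint, and each saved foot needs a pick on its own leg by time $D+N$.

\medskip
{\bf Construction:} Call the root a \emph{hub} of rank $0$, and give it weight $\nu(s)=1$. For $i=0,\ldots,k-1$, process the hubs $v$ of rank $i$ one at a time. For each one, open a new band and hang $kN$ legs of mass $1/k$ from $v$. Their feet are hubs of rank $i+1$, each of weight $\nu(v)/(kN)$. The terminals are the hubs of rank $k$, with weights $\nu$.

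\medskip
{\bf Analysis:} Every layer below the root has mass $1$, and $x(P_t)=1$ for every terminal $t$. Let $b_i$ be the weight of the hubs of rank $i$ that burn under a given strategy. Then $b_0=1$, and Observation~\ref{obs:band} gives $b_{i+1}\ge(1-1/k-1/k^3)b_i$. Hence
\[
b_k\ge\Bigl(1-\frac1k-\frac1{k^3}\Bigr)^k=\frac1e-\frac1{2ek}-O(k^{-2}).
\]

To bound the size, let $H_i$ be the number of hubs of rank at most $i$. Each band multiplies $D+1$ by $k^2+1$. Once these hubs are processed, we therefore have $D+1=(k^2+1)^{H_i}$ and $H_{i+1}=1+kD\le2^{cH_i}$, where $c=4\log_2k$. The numbers $G_i=2cH_i$ satisfy $G_{i+1}\le2c\,2^{G_i/2}\le2^{G_i}$. So $\log^*H_k\le k+O(\log^*k)$, and the final tree has at most $H_k^2$ vertices.

Lemma~\ref{lem:terminals} with $\delta=k^{-2}$ now gives a tree with gap at most $1-1/e+1/(2ek)+O(k^{-2})$. It has at most $n$ vertices for a suitable $k=(1-o(1))\log^*n$. This is the upper bound in Theorem~\ref{thm:main}.

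\subsection{The Matching Lower Bound}

The main tool says that a few spare time steps let us round an exponentially longer interval of layers with almost no loss.

\begin{lemma}\label{lem:block}
Let $x$ be feasible for (LP-1), let $1\le a<b$ be integers, and let $\eps\in(0,1)$. Suppose we are given $B=\lceil\eps^{-1}\ln b\rceil$ spare time steps, none later than $a$. There is a random strategy that uses only these steps and the steps in $(a,b]$, and saves each vertex $v$ with probability at least $(1-\eps)\,x(P_v\cap L_{(a,b]})$.
\end{lemma}

We postpone the proof to Section~\ref{sec:block} and first derive the theorem.

\medskip
{\bf Algorithm:} An \emph{$\eps$-schedule} partitions the layers into intervals of three kinds: \emph{single layers}, \emph{windows} and \emph{blocks}. Each block $(a,b]$ must come directly after a window of length at least $\lceil\eps^{-1}\ln b\rceil$. In a single layer $L_j$, we pick at most one vertex at time $j$, choosing $u$ with probability $x_u$. We round each block by Lemma~\ref{lem:block}, taking the spare steps from its window. Different intervals are rounded independently. They use disjoint time steps, so together they form a strategy.

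Let $x'$ equal $x$ on single layers, $(1-\eps)x$ on blocks, and $0$ on windows.

\begin{lemma}\label{lem:gain}
Let $I_1,\ldots,I_K$ be distinct intervals of a schedule, and let $U=\sum_{i=1}^K\val_{I_i}(x')>0$. The expected number of saved vertices is at least
\[
\Bigl(1-\frac1e\Bigr)\val(x')+c_K\frac{U^2}{\val(x')},\qquad\text{where } c_K=\frac1{2eK}\Bigl(1-\frac1{4K}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $v$ with $y=x'(P_v)>0$. For each interval $I$ of the schedule let $z_I=x'(P_v\cap L_I)$, and let $u=\sum_iz_{I_i}\le y$. By $1-z\le e^{-z-z^2/2}$ and Cauchy--Schwarz, $v$ burns with probability at most
\[
\prod_I(1-z_I)\le e^{-y-u^2/(2K)}.
\]
We have $e^{-y}(1-e^{-u^2/(2K)})\ge c_Ku^2$, since $u\le y\le 1$ and $1-e^{-z}\ge z-z^2/2$ for $z\ge0$. Also $1-e^{-y}\ge(1-1/e)y+y(1-y)/(2e)$, because the difference is concave on $[0,1]$ and vanishes at both ends. So $v$ is saved with probability at least
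\[
\Bigl(1-\frac1e\Bigr)y+\frac{y(1-y)}{2e}+c_Ku^2\ \ge\ \Bigl(1-\frac1e\Bigr)y+c_K\frac{u^2}{y}.
\]
The last step uses $c_K\le1/(2e)$ and $u^2/y\le y$. Now sum over $v$ and apply Cauchy--Schwarz to the terms $u^2/y$.
\end{proof}

{\bf Analysis:} Let $x$ be an optimal solution on a tree with at most $n$ vertices, and let $\lambda=\val(x)$. Put $k=\log^*n$, which we may assume is large. Let $m=\lceil k^{1/5}\rceil$ and $J=(m^3,2k^5]$. We choose the schedule according to the value in $J$.

\emph{Case 1: $\val_J(x)\ge k^{-1/20}\lambda$.} Take $\eps=1/m$. Split $(0,m^3]$ into $m$ intervals of length $m^2$, and make the one of least value a window. The layers after it, up to layer $2k^5$, form one block. This is allowed because $m\ln(2k^5)\le m^2$. All other layers are single. Then $(1-2/m)\lambda\le\val(x')\le\lambda$, and the block contains $J$. Lemma~\ref{lem:gain}, applied to the block with $K=1$, gives a ratio of at least
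\[
1-\frac1e-\frac2m+\Omega(k^{-1/10})\ \ge\ 1-\frac1e+\frac1k .
\]

\emph{Case 2: $\val_J(x)<k^{-1/20}\lambda$.} Take $\eps=k^{-2}$. The ranges $(k^5f_g,2k^5f_g]$, for $g=1,\ldots,k$, are disjoint. Split the $g$th range into $k^2$ intervals of length $k^3f_g$, and make the one of least value the $g$th window. The $g$th block consists of the layers between this window and the next, if there are any. The $k$th block runs to layer $2k^5f_{k+1}\ge n$. The layers before the first window are single.

This is a valid schedule, because the $g$th block ends by layer $2k^5f_{g+1}$ and
\[
k^2\ln(2k^5f_{g+1})=k^2\bigl(\ln(2k^5)+f_g\ln2\bigr)\le k^3f_g .
\]
The windows have total value at most $\eps\lambda$, so $(1-2k^{-2})\lambda\le\val(x')\le\lambda$. Apply Lemma~\ref{lem:gain} to the blocks together with the first $m^3$ single layers. Then $K\le k+m^3=(1+o(1))k$. All remaining single layers that carry mass lie in $J$, so $U\ge\val(x')-\val_J(x)=(1-o(1))\lambda$. The ratio is at least $1-1/e+(1-o(1))/(2ek)$, which proves Theorem~\ref{thm:main}.

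\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

The layers in $(a,b]$ induce a forest whose roots lie in $L_{a+1}$. In a component $C$ of this forest, give each vertex $v$ the interval $[x(P_v\cap C)-x_v,\,x(P_v\cap C))\subseteq[0,1)$. The vertices whose interval contains a uniformly random point of $[0,1)$ form an antichain, that is, a set in which no vertex is an ancestor of another. Replace it by the empty set with probability $\eps$. This gives a distribution $\theta^0_C$ on the antichains of $C$, with marginals $(1-\eps)x_v$.

Let $d_i=\lfloor(1-\eps)^{-i}\rfloor$, so that $d_B\ge b$. Consider the polytope with a variable $\theta_{C,A}\ge0$ for each component $C$ and each antichain $A$ of $C$, and with constraints
\[
\sum_A\theta_{C,A}=1\quad\text{for all }C,\qquad\qquad
\sum_{C,A}\theta_{C,A}\,|A\cap L_{(a,a+d_i]}|\le(1-\eps)d_i\quad\text{for }i=1,\ldots,B.
\]
It contains $\theta^0$, so we can sample an extreme point $\theta$ with $\E[\theta]=\theta^0$. An extreme point has at most as many nonzero variables as there are displayed constraints, and each component has at least one. Hence at most $B$ components have more than one. We pick the roots of these components in the spare steps. From every other component $C$ we take the antichain $A$ with $\theta_{C,A}=1$. Let $S$ be the union of these antichains.

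For $1\le d\le b-a$, let $i\ge1$ be the least index with $d\le d_i$. Then $d\ge(1-\eps)^{-(i-1)}$, and so
\[
|S\cap L_{(a,a+d]}|\le(1-\eps)d_i\le d .
\]
Thus, if we pick the vertices of $S$ in order of depth starting at time $a+1$, each is picked in time.

Finally, suppose $P_v$ meets a component $C$. Given $\theta$, the indicator that $v$ is saved is at least $\sum_{A:\,A\cap P_v\ne\emptyset}\theta_{C,A}$, whichever way $C$ was treated. This sum has expectation $(1-\eps)x(P_v\cap C)$. \qed

\section{Hartke's Constraints}\label{sec:hartke}

\subsection{Rounding Arbitrary Solutions}

We prove Theorem~\ref{thm:round}. Let $x$ be feasible for (LP$'$).

\medskip
{\bf Algorithm:} Each vertex $u$ receives a random weight $Z_u$, starting with $Z_s=1$. For $j=1,2,\ldots$ do the following.
\begin{enumerate}
\item Compute $X_j=\sum_{u\in L_j}x_uZ_{\pa(u)}$, and let $p_u=x_uZ_{\pa(u)}/X_j$ for $u\in L_j$.
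\item Pick one vertex of $L_j$ according to the probabilities $p_u$. If $X_j=0$, let all $p_u$ be $0$ and pick nothing.
\item Set $Z_u=0$ for the picked vertex, and $Z_u=Z_{\pa(u)}/(1-p_u)$ for every other $u\in L_j$.
\end{enumerate}
A vertex with $p_u=1$ is always picked, so the last step is well defined. Note that $Z_u>0$ exactly when $u$ burns.

\medskip
{\bf Analysis:} Define
\[
\varphi(r)=\exp\Bigl(-\int_0^r\frac{dz}{1-z+z^2}\Bigr)\quad\text{for }0\le r\le1,\qquad\qquad
\varphi(r)=\frac{\varphi(1)}r\quad\text{for }r\ge1 .
\]
The integral over $[0,1]$ equals $2\pi/(3\sqrt3)$, so $\varphi(1)=1-\alpha$. Let $F(m)=\varphi(1/m)$, with $F(0)=0$ and $F(\infty)=1$. We need the following facts, which are proved in Section~\ref{sec:phi}.

\begin{lemma}\label{lem:phi}
The function $\varphi$ is convex and satisfies $\varphi(r)\ge1-r$. The function $F$ is concave and nondecreasing. For all $p\in[0,1)$ and $a>0$,
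\begin{equation}\label{eq:key}
(1-p)\,F\bigl((1-p)a+p\min\{a,1\}\bigr)\le\varphi(p+1/a).
\end{equation}
\end{lemma}

Fix a vertex $v$, with $P_v=(v_0=s,v_1,\ldots,v_d=v)$. Scaling $x$ by a positive factor below $1$ keeps it feasible and does not change the algorithm. By letting this factor tend to $1$, we see that it suffices to treat the case $y_v<1$.

Put $\xi_j=x_{v_j}$ and $t_j=1-x(P_{v_j})>0$. Add a dummy index $d+1$ with $\xi_{d+1}=t_d$, so that $\sum_{i>j}\xi_i=t_j$. When $v_j$ burns, define the \emph{relative load} of a later layer $i$ by
\[
R_{j,i}=\frac1{Z_{v_j}}\sum_{u\in L_j}Z_u\,x(T_u\cap L_i)\quad\text{for }j<i\le d,\qquad\qquad R_{j,d+1}=\infty .
\]
It measures the competition that $v_i$ will face, as seen after step $j$. For $0\le j\le d$, the potential is
\[
\Phi_j=\sum_{i=j+1}^{d+1}\frac{\xi_i}{t_j}\,F\Bigl(\frac{R_{j,i}}{t_j}\Bigr)\quad\text{if $v_j$ burns},\qquad\qquad\Phi_j=0\quad\text{otherwise.}
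\]

\begin{lemma}\label{lem:potential}
For $1\le j\le d$ we have $\E[\Phi_j]\le\E[\Phi_{j-1}]$.
\end{lemma}

\begin{proof}
Condition on the first $j-1$ steps, and write $p=p_{v_j}$. We may assume that $v_{j-1}$ burns and that $p<1$, since otherwise $\Phi_j=0$. Write $R_i=R_{j-1,i}$, and note that $R_i\ge\xi_i$. Since $R_j=X_j/Z_{v_{j-1}}$, we have $p=\xi_j/R_j$ if $\xi_j>0$, and $p=0$ otherwise. Let $\E'$ denote expectation under the further condition that $v_j$ is not picked, an event of probability $1-p$.

Under this condition $Z_{v_j}=Z_{v_{j-1}}/(1-p)$. Every other $u\in L_j$ satisfies $\E'[Z_u]\le Z_{\pa(u)}$. This is clear if $p_u=1$, and otherwise
\[
\E'[Z_u]=\Bigl(1-\frac{p_u}{1-p}\Bigr)\frac{Z_{\pa(u)}}{1-p_u}\le Z_{\pa(u)}.
\]
Take $i$ with $j<i\le d$ and $\xi_i>0$, and let $\mu=x(T_{v_j}\cap L_i)$. Then
\[
R_i=\mu+\frac1{Z_{v_{j-1}}}\sum_{u\in L_j\setminus\{v_j\}}Z_{\pa(u)}\,x(T_u\cap L_i).
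\]
In particular $\mu\le R_i$. Hartke's constraint at $v_j$ gives $\mu\le t_j$. Therefore
\[
\E'[R_{j,i}]\le\mu+(1-p)(R_i-\mu)\le(1-p)R_i+p\min\{R_i,t_j\}.
\]
Since $F$ is concave and nondecreasing, Jensen's inequality and~\eqref{eq:key} with $a=R_i/t_j$ give
\begin{equation}\label{eq:step1}
(1-p)\,\E'\Bigl[F\Bigl(\frac{R_{j,i}}{t_j}\Bigr)\Bigr]\le\varphi\Bigl(p+\frac{t_j}{R_i}\Bigr).
\end{equation}
This also holds for $i=d+1$, where it reads $1-p\le\varphi(p)$.

Next, recall that $t_{j-1}=\xi_j+t_j$. If $\xi_j>0$, then $p+t_j/R_i$ is the convex combination of $t_{j-1}/R_j$ and $t_{j-1}/R_i$ with coefficients $\xi_j/t_{j-1}$ and $t_j/t_{j-1}$. Convexity of $\varphi$ gives
\begin{equation}\label{eq:step2}
\varphi\Bigl(p+\frac{t_j}{R_i}\Bigr)\le\frac{\xi_j}{t_{j-1}}F\Bigl(\frac{R_j}{t_{j-1}}\Bigr)+\frac{t_j}{t_{j-1}}F\Bigl(\frac{R_i}{t_{j-1}}\Bigr).
\end{equation}
If $\xi_j=0$, then~\eqref{eq:step2} is an equality.

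Combine~\eqref{eq:step1} and~\eqref{eq:step2}, multiply by $\xi_i/t_j$, and sum over all $i>j$ with $\xi_i>0$. The multipliers sum to $1$. The left side becomes the conditional expectation of $\Phi_j$, and the right side becomes $\Phi_{j-1}$.
\end{proof}

The final potential $\Phi_d$ is the indicator that $v$ burns. At the start, $t_0=1$ and $R_{0,i}=x(L_i)\le1$ for $i\le d$. Hence
\[
\Pr[v\text{ burns}]\le\Phi_0\le y_vF(1)+(1-y_v)=1-\alpha y_v .
\]
This proves Theorem~\ref{thm:round}.

\subsubsection{Proof of Lemma~\ref{lem:phi}}\label{sec:phi}

On $[0,1]$ we have
\[
\varphi'(r)=-\frac{\varphi(r)}{1-r+r^2},\qquad\varphi''(r)=\frac{2r\,\varphi(r)}{(1-r+r^2)^2}\ge0 .
\]
On $[1,\infty)$ the function $\varphi(1)/r$ is convex, and both one-sided derivatives at $1$ equal $-\varphi(1)$. So $\varphi$ is convex, decreasing and continuously differentiable. Its tangent at $0$ is $1-r$.

It follows that $F$ is nondecreasing and continuously differentiable. It is linear on $[0,1]$, and for $m\ge1$,
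\[
F'(m)=\frac{F(m)}{m^2-m+1},\qquad F''(m)=\frac{2(1-m)F(m)}{(m^2-m+1)^2}\le0 .
\]
So $F$ is concave.

For~\eqref{eq:key}, let $M=(1-p)a+p\min\{a,1\}$ and $\sigma=-\varphi'(1/M)/\varphi(1/M)$. The tangent to $\varphi$ at $1/M$ gives
\[
\varphi(p+1/a)\ge F(M)\bigl(1-\sigma\,(p+1/a-1/M)\bigr).
\]
It remains to show that $\sigma\,(p+1/a-1/M)\le p$. If $a\le1$, then $M=a$ and $\sigma=a$, so this is clear. If $a>1$, then $M>1$, $\sigma=M^2/(M^2-M+1)$ and $1/a=(1-p)/(M-p)$. The required inequality becomes $(1-p)M^2\le(M-p)(M-pM+p)$. The right side minus the left side equals $p^2(M-1)\ge0$. \qed

\subsection{Integrality Gap for (LP$'$)}\label{sec:hartkegap}

We prove Theorem~\ref{thm:gap}. The solution of Section~\ref{sec:upper} violates~\eqref{eq:hartke}, because the legs of a hub $v$ may now carry only $1-x(P_v)$ units of mass per layer. We fill the rest of each layer with legs that hang from the ancestors of $v$. These ancestors burn whenever $v$ does, so all the legs compete for the same time steps.

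\medskip
{\bf Construction:} Fix $k\ge2$ and put $\rho=1-1/k$. We use the gadget of Section~\ref{sec:upper}; recall that $N$ is a multiple of $k$. The root is the hub of rank $0$, with $\nu(s)=1$. For $i=0,\ldots,k$, process the hubs $v$ of rank $i$ one at a time. Let $v^0=s,v^1,\ldots,v^i=v$ be the hubs on $P_v$, indexed by rank. Open a new band, called the band of $v$, with the following legs.
\begin{itemize}
\item For each $a<i$, hang $N/k$ legs of mass $\rho^a$ from $v^a$. Their feet are terminals.
\item If $i<k$, hang $kN$ legs of mass $\rho^i/k$ from $v$. Their feet are hubs of rank $i+1$, each of weight $\nu(v)/(kN)$.
\item If $i=k$, hang $N$ legs of mass $\rho^k$ from $v$. Their feet are terminals.
\end{itemize}
The hubs of each rank have total weight $1$. Put
\[
\Pi_i=\prod_{a=0}^{i-1}\Bigl(1-\frac1k+\frac a{k^2}\Bigr)\qquad\text{for }0\le i\le k.
\]
A terminal in the band of a hub $v$ of rank $i$ gets weight $\nu(v)/(kN\Pi_{i+1})$ if $i<k$, and weight $\nu(v)/(N\Pi_k)$ if $i=k$. The total terminal weight is
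\[
W_k=\sum_{i=0}^{k-1}\frac i{k^2\,\Pi_{i+1}}+\frac2{\Pi_k}.
\]
Uniformly in $i\le k$, we have $\ln\Pi_i=-i/k+i^2/(2k^2)+O(1/k)$. Therefore
\[
\lim_{k\to\infty}W_k=\int_0^1z\,e^{z-z^2/2}\,dz+2\sqrt e=\int_0^1e^{z-z^2/2}\,dz+\sqrt e+1=W .
\]

\medskip
{\bf Fractional Solution:} By induction, a hub $v$ of rank $i$ has $x(P_v)=1-\rho^i$. So $x(P_t)=1$ for every terminal $t$, and $x(P_u)\le1$ for every vertex $u$.

Let $L_j$ be a layer in the band of a hub $v$ of rank $i$. The legs hanging from $v^a$, for $a<i$, put mass $\rho^a/k=\rho^a-\rho^{a+1}$ in $L_j$. Those hanging from $v$ put mass $\rho^i$ there. Hence $x(T_{v^a}\cap L_j)=\rho^a$ for all $a\le i$. We check~\eqref{eq:hartke} at a vertex $u$ above $L_j$.
\begin{itemize}
\item If $u$ lies on a leg of this band, with foot $f$, then the left side is at most $x(P_f)\le1$.
\item If $T_u$ contains one of $v^0,\ldots,v^i$, let $v^a$ be the first of them that it contains. Then $x(P_u)\le1-\rho^a$ and $x(T_u\cap L_j)=\rho^a$.
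\item In all other cases $x(T_u\cap L_j)=0$.
\end{itemize}
So $x$ is feasible for (LP$'$).

\medskip
{\bf Integral Solution:}

\begin{lemma}\label{lem:burn}
Under every strategy, terminals of total weight at least $1-4(k+1)/k^2$ burn.
\end{lemma}

\begin{proof}
Let $\eps=k^{-2}$, and let $b_i$ be the weight of the burning hubs of rank $i$. Let $\tau_i$ be the weight of the burning terminals in the bands of the hubs of rank $i$. If a hub burns, then so do all its ancestors, and Observation~\ref{obs:band} applies to its band.

The band of a hub $v$ of rank $i<k$ has $(k+i/k)N$ feet. If $v$ burns, the number of these that burn is at least
\[
\Bigl(k-1+\frac ik-\eps\Bigr)N\ \ge\ (1-\eps)\,kN\,\frac{\Pi_{i+1}}{\Pi_i}.
\]
Multiply by $\nu(v)/(kN\Pi_{i+1})$ and sum over the burning hubs of rank $i$. Each foot is either a terminal or a hub of rank $i+1$, so
\[
\tau_i+\frac{b_{i+1}}{\Pi_{i+1}}\ge(1-\eps)\frac{b_i}{\Pi_i}\qquad\text{for }0\le i<k.
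\]
The band of a burning hub of rank $k$ has $2N$ feet, all terminals, and at least $(1-\eps)N$ of them burn. So $\tau_k\ge(1-\eps)b_k/\Pi_k$.

Add these $k+1$ inequalities. Since $b_0=\Pi_0=1$, $b_i\le1$ and $\Pi_i\ge(1-1/k)^k\ge1/4$, we obtain
\[
\sum_{i=0}^k\tau_i\ \ge\ 1-\eps\sum_{i=0}^k\frac{b_i}{\Pi_i}\ \ge\ 1-4(k+1)\eps .\qedhere
\]
\end{proof}

Divide the terminal weights by $W_k$, apply Lemma~\ref{lem:terminals} with $\delta=1/k$, and let $k\to\infty$. This proves Theorem~\ref{thm:gap}.

\section{Conclusion and Open Problems}

We determined the integrality gap of the canonical LP up to and including its second-order term. We also showed that Hartke's constraints raise the gap from $1-1/e$ to a constant between $0.7015$ and $0.7537$. Finding this constant remains open, and we do not claim that either bound is tight. Our rounding never looks at how the vertices of a layer are related to one another, and each band of our gap instance hangs from a single path. Lifting either restriction is a natural way to look for an improvement. It would also be interesting to know how much further a constant number of rounds of lift-and-project can raise the gap.

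\end{document}
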